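\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\res}{res}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\z{\mathfrak z}
\def\D{\mathscr D}
\def\CC{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
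\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\K{\mathcal K}
\def\an{\mathrm{an}}
\def\DB{\underline{\Omega}^0}

\begin{document}

\title{A de Rham characterization of cohomologically full rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complete local ring of equal characteristic zero, we prove that the local cohomology classes which lift to all thickenings are generated by de Rham classes relative to one general quadratic form. For a standard graded complex algebra, they are generated by topological classes on the complement of a general quadric section. This characterizes cohomologically full rings in characteristic zero. It extends a theorem of Dao, De Stefani and Ma by removing its reducedness, finiteness and Du Bois hypotheses. We also answer their question on weakening the Du Bois hypothesis, prove flat descent of cohomological fullness in characteristic zero, and show that fullness does not imply Kodaira-type vanishing.
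\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\m)$ be a regular local ring containing a field, or a standard graded polynomial ring over a field. Put $n=\dim S$ and let $R=S/I$, with $I$ homogeneous in the graded case. Eisenbud, Musta\c t\u a and Stillman \cite[Question 6.2]{EMS} asked when the map $\Ext^{n-i}_S(R,S)\to H^{n-i}_I(S)$ is injective. Dao, De Stefani and Ma showed that this is a property of $R$ alone \cite[Proposition 2.1]{DDM}. It holds exactly when $R$ is \emph{$i$-cohomologically full}, meaning that $H^i_\m(T)\to H^i_\m(R)$ is onto for every nilpotent thickening $T$ of $R$ containing a field. The ring is \emph{cohomologically full} if this holds for all $i$. We study the submodule that measures this property.

\begin{Definition}
The \emph{liftable part} of $H^i_\m(R)$ is
\[
L^i(R)=\bigcap_{t\geq1}\im\big(H^i_\m(S/I^t)\to H^i_\m(R)\big).
\]
\end{Definition}

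Thus $R$ is $i$-cohomologically full if and only if $L^i(R)=H^i_\m(R)$, and this can be tested after completion. In characteristic $p$, it says that the image of Frobenius generates $H^i_\m(R)$ \cite[Corollary 2.2]{DDM}. In characteristic zero, the characterization in \cite[Theorem 5.3]{DDM} assumes that $R$ is standard graded and reduced, that its punctured spectrum is Du Bois, and that $H^i_\m(R)$ is finitely generated. The ring is then $i$-cohomologically full if and only if $H^i_\m(R)$ is generated in degree zero.

Our first theorem needs none of these assumptions. The role of Frobenius is taken by the local de Rham cohomology $H^i_{\m,\mathrm{dR}}(R/k[[q]])$ relative to a function $q$; see Definition \ref{dR}.

\begin{Main}\label{A}
Let $R=k[[x_1,\dots,x_n]]/I$, where $k$ is a field of characteristic zero, and let $q$ be a general quadratic form in $x_1,\dots,x_n$. For every $i$, the $R$-module $L^i(R)$ is generated by the image of
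\[
H^i_{\m,\mathrm{dR}}(R/k[[q]])\longrightarrow H^i_\m(R).
\]
In particular, $R$ is $i$-cohomologically full if and only if this image generates $H^i_\m(R)$.
\end{Main}

For a standard graded $\CC$-algebra $R$ the generators are topological. Let $X=\Proj R$, let $Q=V(q)$ be a general quadric, and let $\mathbb L_e$ be the rank one local system on $X\smallsetminus Q$ spanned by the branches of $q^{e/2}$. There are natural maps from singular cohomology
\[
\gamma_0\colon H^{i-1}(X\smallsetminus Q,\CC)\to H^i_\m(R)_0,\qquad
\gamma_e\colon H^{i-1}_c(X\smallsetminus Q,\mathbb L_e)\to H^i_\m(R)_e\quad(e<0).
\]

\begin{Main}\label{B}
Let $R$ be any standard graded $\CC$-algebra and let $i\geq1$. Then
\[
L^i(R)=\sum_{e\leq0}R\cdot\im\gamma_e .
\]
If $H^i_\m(R)$ is finitely generated, then $L^i(R)=R\cdot\im\gamma_0$. In that case $R$ is $i$-cohomologically full if and only if the image of $H^{i-1}(X\smallsetminus Q,\CC)$ generates $H^i_\m(R)$.
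\end{Main}

When $X$ is Du Bois the map $\gamma_0$ is onto, so the last sentence recovers \cite[Theorem 5.3]{DDM}. We also obtain the following.

\begin{enumerate}
\item The last assertion of Theorem \ref{B} is false with $X$ in place of $X\smallsetminus Q$, even for Cohen--Macaulay $X$. See Example \ref{needQ}.
\item Question 5.4 of \cite{DDM} asks whether their theorem holds for rings that are only Du Bois in codimension at most $i-1$. The answer is no for every $i\geq2$. It becomes yes when codimension is replaced by depth. See Theorem \ref{depth} and Example \ref{codim}.
\item Cohomological fullness descends along flat local maps between quotients of regular local rings of equal characteristic zero. This settles that case of \cite[Question 3.10]{DDM}. See Theorem \ref{descent}.
\item Cohomologically full rings can fail the Kodaira-type vanishing of \cite[Question 4.5]{DDM}, over any field. See Example \ref{Kodaira}.
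\end{enumerate}

The comparison of formal and de Rham cohomology goes back to Ogus \cite{Og}. It describes the modules $H^j_I(S)$ in the range where they are supported at $\m$; see also \cite{GS,HP}. The quadric allows us to treat arbitrary supports. Hodge theory gives sufficient conditions for lifting \cite{KS,MSS,KK,MP}. Chen, Dirks and Olano \cite{CDO} recently expressed injectivity of the maps from $\Ext$ to local cohomology as strictness of a filtered complex of $\D$-modules. Our results instead give generators for $L^i(R)$, whether or not $R$ is full. The twist by $e^{q/h}$ behind our proof is borrowed from the de Rham description of vanishing cycles due to Kontsevich and Sabbah \cite{Sa}.

Section 2 contains preliminaries. Theorem \ref{A} is proved in Section 3. Section 4 contains Theorem \ref{B} together with (1) and (2), and Section 5 treats (3) and (4).

\section{Basic properties of liftable classes}

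In this section $k$ has characteristic zero. Local duality pairs $H^i_\m(R)$ with $\Ext^{n-i}_S(R,S)$, and under this pairing
\begin{equation}\label{perp}
L^i(R)=\ker\big(\Ext^{n-i}_S(R,S)\to H^{n-i}_I(S)\big)^\perp .
\end{equation}
We first record a form of the Euler operator argument of \cite{MZ} and \cite[Lemma 5.1]{DDM}.

\begin{Lemma}\label{Euler}
Let $R=k[x_1,\dots,x_n]/I$ be standard graded.
\begin{enumerate}
\item If $I$ is homogeneous for integer weights $w_1,\dots,w_n$, then $L^i(R)/\m L^i(R)$ is concentrated in weight zero.
\item $L^i(R)$ is generated in degrees $\leq0$. If it is finitely generated, it is generated in degree zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{perp}, the graded dual of $L^i(R)/\m L^i(R)$ lies in the socle of $H^{n-i}_I(S)(-\sum w_j)$. The operator $\sum w_j\partial_jx_j$ multiplies each homogeneous element of this module by its weight, and it kills the socle. This proves (1).

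Now take all weights equal to $1$. The module $N=L^i(R)/R\,L^i(R)_{\leq0}$ lives in positive degrees and satisfies $N=\m N$, so it is zero. The last claim follows from (1) and Nakayama's lemma.
\end{proof}

From here to the end of Section 3, let $S=k[[x_1,\dots,x_n]]$ and $\D=S\langle\partial_1,\dots,\partial_n\rangle$. Put $E=H^n_\m(S)$ and $(-)^\vee=\Hom_S(-,E)$. For left $\D$-modules $M,N$, the rule $(\partial_j\phi)(v)=\partial_j(\phi(v))-\phi(\partial_jv)$ makes $\Hom_S(M,N)$ a left $\D$-module.

Let $C$ and $G$ be the \v Cech complexes of $S$ on generators of $I$ and on $x_1,\dots,x_n$, respectively. Let $\widehat G$ be the termwise $I$-adic completion of $G$. All three are complexes of $\D$-modules.

\begin{Definition}\label{dR}
Let $q\in\m$, and let $\Omega^\bullet_S$ be the complex of continuous differential forms. For a complex $N$ of $\D$-modules, $\DR_q(N)$ is the total complex of
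\[
\big(\Omega_S^\bullet\otimes_SN[[s]],\ d-dq\wedge\partial/\partial s\big).
\]
Killing $s$ and the forms of positive degree gives a map $\DR_q(N)\to N$. We set
\[
H^i_{\m,\mathrm{dR}}(R/k[[q]])=H^i(\DR_q(\widehat G)).
\]
The composite $\DR_q(\widehat G)\to\widehat G\to G\otimes_SR$ maps this group to $H^i_\m(R)$.
\end{Definition}

With $s=u-q$, this is the local cohomology of the de Rham complex of $S[[u]]$ over $k[[u]]$, formally completed along $(I,u-q)$. It is a relative version of the local de Rham cohomology of \cite{Ha}, and depends on $I$ only through $\sqrt I$. Its image clearly lies in $L^i(R)$. Note also that $\DR_q$ preserves quasi-isomorphisms.

We need the duality of \cite[2.2.3]{Og} at the level of complexes.

\begin{Lemma}\label{GM}
There is an isomorphism $\widehat G\cong C^\vee[-n]$ in the derived category of $\D$-modules. The resulting map $H^{n-i}_I(S)^\vee\cong H^i(\widehat G)\to H^i_\m(R)$ is the Matlis dual of $\Ext^{n-i}_S(R,S)\to H^{n-i}_I(S)$.
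\end{Lemma}

\begin{proof}
Since $\D$ is flat over $S$, injective $\D$-modules are injective over $S$. Hence $\Lambda=\RHom_S(C,-)$ can be computed with injective resolutions over $\D$, and is a functor on the bounded below derived category of $\D$-modules. The map $C\to S$ induces $N\to\Lambda N$, and $\Lambda$ is idempotent because $C\otimes_SC\simeq C$.

By Greenlees--May duality \cite{GM,AJL}, if $N$ is a bounded complex of flat $S$-modules, then $N\to\Lambda N$ is identified over $S$ with $I$-adic completion. So both arrows in $\widehat G\to\Lambda\widehat G\leftarrow\Lambda G$ are quasi-isomorphisms. Since $G\simeq E[-n]$ and $\Lambda E\simeq C^\vee$, the first claim follows.

These isomorphisms respect the maps from $G$, which become isomorphisms after applying $R\otimes^{\mathbf L}_S-$. Up to the shift, $\widehat G\to G\otimes_SR$ is therefore
\[
C^\vee\longrightarrow R\otimes_S^{\mathbf L}C^\vee\xleftarrow{\ \sim\ }R\otimes_S^{\mathbf L}E.
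\]
As $R\otimes_S^{\mathbf L}(-)^\vee\cong\RHom_S(R,-)^\vee$, this is dual to $\RHom_S(R,S)\xleftarrow{\sim}\RHom_S(R,C)\to C$.
\end{proof}

\section{A characterization of cohomological fullness in characteristic zero}

A nonzero holonomic module need not admit a nonzero $\D$-linear map to $E$; the module $S$ is an example when $n>0$. We show that it has enough maps that are horizontal along the fibers of a general quadratic form $q$. Here \emph{general} means in a suitable nonempty Zariski open set. Write $q_j=\partial q/\partial x_j$ and $\gr\D=S[\xi_1,\dots,\xi_n]$.

\begin{Lemma}\label{general}
Let $M$ be a holonomic $\D$-module with a good filtration. For general $q$, the module $\gr M/\sum_j(\xi_j+q_j)\gr M$ is finite dimensional over $k$.
\end{Lemma}

\begin{proof}
Let $\Gamma\subseteq\PP^{2n-1}$ be the projectivized tangent cone at the origin of the support of $\gr M$. Holonomicity gives $\dim\Gamma\leq n-1$. Fix a point $[x:\xi]$ and consider the equations $\xi_j+q_j(x)=0$. They impose $n$ independent affine linear conditions on $q$ if $x\neq0$, and have no solution if $x=0$. So for general $q$ they have no solution on $\Gamma$.

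The origin is then isolated in the support of the module in question. That module is finitely generated over the local ring $S[\xi]/(\xi_j+q_j)_j\cong S$, so it has finite length.
\end{proof}

\begin{Proposition}\label{key}
Let $M$ be a holonomic $\D$-module and let $q$ be as in Lemma \ref{general}. For every nonzero $v_0\in M$ there are $\phi_0,\phi_1,\ldots\in M^\vee$ such that
\[
\phi_0(v_0)\neq0\qquad\text{and}\qquad\partial_j\phi_a=q_j\phi_{a+1}\quad\text{for all }j,a.
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: completing the Rees module.} Index the good filtration so that $F_{-1}M=0$, and set $\widetilde M=\bigoplus_pF_pM\,h^p$. The operators $h$ and $z_j=h\partial_j+q_j$ commute, so $\widetilde M$ is a module over $k[h,z_1,\dots,z_n]$. Let $\z=(h,z_1,\dots,z_n)$. Since $[z_j,f]=h\,\partial f/\partial x_j$ for $f\in S$, each $\z^c\widetilde M$ is an $S$-submodule.

By Lemma \ref{general}, $\widetilde M/\z\widetilde M$ is finite dimensional. Hence so is each $\widetilde M/\z^c\widetilde M$, and the $\z$-adic completion $\widehat M$ is finitely generated over $Z=k[[h,z_1,\dots,z_n]]$. Induction on $c$ gives
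\[
\z^c\widetilde M\subseteq\bigoplus_p\m^{c-2p}F_pM\,h^p,
\]
where $\m^b=S$ for $b\leq0$. By Krull's intersection theorem, $\widetilde M$ embeds in $\widehat M$. Thus $M\subseteq\widetilde M[h^{-1}]$ embeds in $P=\widehat M[h^{-1}]$. The operators $x_j$ extend to $P$ by continuity and satisfy
\begin{equation}\label{comm}
gx_j-x_jg=h\,\partial g/\partial z_j\qquad(g\in Z).
\end{equation}

\emph{Step 2: the subspace $P'=\{v\in P\mid k[x]v\subseteq(z)P\}$ is zero.} Here $(z)=(z_1,\dots,z_n)$. Let $\theta=-h^{-1}\sum z_jx_j$. By \eqref{comm}, $\theta$ acts on $(z)^aP/(z)^{a+1}P$ as multiplication by $a$. Suppose that $P'\subseteq(z)^aP$ with $a\geq1$. For $v\in P'$ we have $x_jv\in P'$, so $\theta v\in(z)^{a+1}P$, and therefore $v\in(z)^{a+1}P$. It follows that $P'$ lies in $P''=\bigcap_a(z)^aP$.

Krull's theorem over $Z[h^{-1}]$ shows that $P''$ has nonzero annihilator in $Z$. The $x_j$ preserve $P''$, so by \eqref{comm} the annihilator is stable under all $\partial/\partial z_j$. Since $h$ is invertible on $P''$, the annihilator contains a series not divisible by $h$. Some iterated derivative of that series is a unit. Hence $P''=0$.

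\emph{Step 3: construction of the maps.} Let $V=P/(z)P$, a finite dimensional $k((h))$-vector space. The image $V_0$ of $\widehat M$ is a $k[[h]]$-lattice in $V$. The natural map $\pi\colon M\to V$ satisfies
\[
\pi(\partial_jv)=-h^{-1}\pi(q_jv).
\]
By Step 2, $\pi(x^\alpha v_0)\neq0$ for some monomial $x^\alpha$. Choose a $k$-linear map $\lambda\colon V\to k$ that is nonzero on this vector and kills $h^bV_0$ for some $b$. Set $\lambda_a(v)=\lambda(h^{-a}\pi(v))$.

A power of $\m$ kills $\widetilde M/\z^c\widetilde M$, and $\z^c\widetilde M$ maps into $h^cV_0$. So for fixed $v$ and $a$ we have $\lambda_a(\m^Nv)=0$ for $N\gg0$. We can therefore define $S$-linear maps
\[
\phi_a\colon M\to E,\qquad\phi_a(v)=\sum_{\beta\in\mathbb N^n}\lambda_a(x^\beta v)\,x_1^{-\beta_1-1}\cdots x_n^{-\beta_n-1}.
\]
This is the usual passage from continuous functionals to the Matlis dual, as in \cite[Section 5]{HP}. By construction $\phi_0(v_0)\neq0$.

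Let $\res\colon E\to k$ be the coefficient of $(x_1\cdots x_n)^{-1}$. Then $\res\circ\phi_a=\lambda_a$ and $\res\circ\partial_j=0$, so
\[
\res\big((\partial_j\phi_a)(v)\big)=-\lambda_a(\partial_jv)=\lambda_{a+1}(q_jv)=\res\big(q_j\phi_{a+1}(v)\big).
\]
An $S$-linear map to $E$ is determined by its composite with $\res$. Thus $\partial_j\phi_a=q_j\phi_{a+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The terms of $C$ are holonomic \cite[3.4.1]{Bj}. Choose $q$ satisfying Lemma \ref{general} for the cokernels of all differentials of $C$. Let $W\subseteq L^i(R)$ be the submodule generated by the de Rham classes. By \eqref{perp} and Matlis duality, it suffices to prove the following: if $\eta\in\Ext^{n-i}_S(R,S)$ has nonzero image $v_0\in H^{n-i}_I(S)$, then $\eta$ does not annihilate $W$.

View $v_0$ as an element of $M=\operatorname{coker}(C^{n-i-1}\to C^{n-i})$, and take $\phi_0,\phi_1,\dots$ as in Proposition \ref{key}. The elements of $M^\vee$ are the cocycles of degree $i$ in $C^\vee[-n]$. The relations $d\phi_a=\phi_{a+1}\,dq$ then say that
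\[
\sum_{a\geq0}\phi_a\,s^a/a!
\]
is a cocycle of degree $i$ in $\DR_q(C^\vee[-n])$. By Lemma \ref{GM} it defines a class in $H^i_{\m,\mathrm{dR}}(R/k[[q]])$. The image of this class in $H^i_\m(R)$ pairs with $\eta$ to give $\phi_0(v_0)\neq0$.
\end{proof}

\section{Graded algebras and a connection to singular cohomology}

\subsection{Topological generators}
Let $S=\CC[x_1,\dots,x_n]$ and let $R=S/I$ be standard graded. We may assume $n\geq2$. Write $\PP=\PP^{n-1}$ and $X_t=\Proj S/I^t$, so that $X=X_1$. Choose $q$ such that Theorem \ref{A} holds for the completion of $R$, and such that $Q=V(q)$ is smooth and transverse to a Whitney stratification of $X^\an$. Let $j\colon\PP\smallsetminus Q\to\PP$ be the inclusion.

Consider the graded complex
\[
K^\bullet=\Omega^\bullet_S/dq\wedge\Omega_S^{\bullet-1},\qquad\deg dx_l=1,
\]
and let $\K_e$ be the complex of sheaves on $\PP$ associated with $K^\bullet(e)$. On the chart $x_1\neq0$ write $q=x_1^2g$. The relation $dq=0$ reads $dx_1/x_1=-dg/2g$. Hence $\K_e$ is the logarithmic de Rham complex $\Omega_\PP^\bullet(\log Q)(e)$ for the connection with horizontal section $q^{e/2}$.

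The following facts can be checked on such charts; compare \cite[Sections 2 and 3]{EV}.
\begin{enumerate}
\item[(a)] There are exact sequences
\[
0\to\Omega_\PP^\bullet\to\K_0\to\Omega_Q^\bullet[-1]\to0,\qquad0\to\K_{-2}\to\Omega_\PP^\bullet\to\Omega_Q^\bullet\to0.
\]
\item[(b)] $\K_{-1}$ is the anti-invariant summand of the direct image of the de Rham complex of the smooth double cover of $\PP$ branched along $Q$.
\item[(c)] For $e\neq0$, the cokernel of the injection $q\colon\K_{e-2}\to\K_e$ has an $\OO_\PP$-linear contracting homotopy. Indeed, contraction $\iota$ with the Euler field is defined on $\Omega_S^\bullet/(q,dq)$, and $d\iota+\iota d=e$ in degree $e$.
\end{enumerate}

These give $\K_e^\an\simeq j_!(\CC q^{e/2})$ for $e<0$. We also have the standard quasi-isomorphism $\K_0^\an\simeq\mathbf Rj_*\CC$. Denote topological restriction to $X^\an$ by $|_X$. By transversality, formation of $\mathbf Rj_*\CC$ commutes with this restriction. Therefore
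\[
\HH^{i-1}(X^\an,\K_e^\an|_X)=
\begin{cases}H^{i-1}(X\smallsetminus Q,\CC)&e=0,\\ H_c^{i-1}(X\smallsetminus Q,\mathbb L_e)&e<0.\end{cases}
\]
The projection $\K_e^\an|_X\to\OO_X^\an(e)$ and GAGA map this group to $H^{i-1}(X,\OO_X(e))$, and from there to $H^i_\m(R)_e$. This defines $\gamma_e$. The projection factors through every $\OO^\an_{X_t}(e)$, so $\im\gamma_e\subseteq L^i(R)$.

Let $K_t^\bullet$ be the quotient complex with terms $K^p/I^{t-p}K^p$, where $I^b=S$ for $b\leq0$. Let $\K_{e,t}$ be the corresponding quotient of $\K_e$.

\begin{Lemma}\label{compare}
For $e\leq0$, the map $\HH^{i-1}(X^\an,\K_e^\an|_X)\to\varprojlim_t\HH^{i-1}(\PP,\K_{e,t})$ is onto.
\end{Lemma}

\begin{proof}
By \cite[IV.1.1]{Ha}, the analytic de Rham complex of a smooth variety, formally completed along a closed subscheme, computes the singular cohomology of that subscheme. Apply this to $\PP$, to $Q$ and to the double cover, each with the preimage of $X$. For these three de Rham complexes, the map from the restriction to the formal completion is thus an isomorphism on hypercohomology.

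Completion is exact on coherent sheaves, so (a) and (b) give the same conclusion for $\K_0$, $\K_{-1}$ and $\K_{-2}$. By (c) it holds for all $e\leq0$. Finally, the hypercohomology of the completion surjects onto the stated inverse limit, by the Milnor sequence and GAGA.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $c$ be a class in $H^i_{\m,\mathrm{dR}}(\widehat R/\CC[[q]])$, and write its image in $H^i_\m(R)$ as a sum $\sum c_e$ of homogeneous components. By Theorem \ref{A}, the elements $c_e$ generate the graded module $L^i(R)$ as $c$ and $e$ vary. By Lemma \ref{Euler}(2), those with $e\leq0$ suffice. We show that they lie in $\im\gamma_e$.

Setting $s=0$ and $dq=0$ defines compatible maps from $\DR_q(\widehat G)$ to the \v Cech complexes of the $K_t^\bullet$. So $c$ gives an element of $\varprojlim_t\HH^i_\m(K^\bullet_t)$, whose component of degree $e$ lifts $c_e$. Consider the exact sequence
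\[
\HH^{i-1}(\PP,\K_{e,t})\longrightarrow\HH^i_\m(K^\bullet_t)_e\longrightarrow H^i\big((K^\bullet_t)_e\big).
\]
Its last term is zero, because $i$-forms have degree at least $i>e$. The other terms are finite dimensional, so the first map remains onto in the inverse limit. Lemma \ref{compare} now gives $c_e\in\im\gamma_e$.

If $H^i_\m(R)$ is finitely generated, then $L^i(R)_{<0}=0$ by Lemma \ref{Euler}(2). In that case $\gamma_e=0$ for $e<0$.
\end{proof}

It is tempting to expect that the classes from $H^{i-1}(X,\CC)$ suffice when $H^i_\m(R)$ has finite length. They do not.

\begin{Example}\label{needQ}
We construct a $3$-cohomologically full $R$ such that $X$ is Cohen--Macaulay and $H^3_\m(R)=H^2(X,\OO_X)\cong\CC$, while $H^2(X,\CC)\to H^2(X,\OO_X)$ is zero.

Blow up $\PP^3$ at two points and identify the exceptional planes $E_1,E_2$. This gives a normal crossing threefold $Y$, to which $3H-E_1-E_2$ descends as an ample line bundle $\mathcal A$. Let $\nu$ be the normalization. The sequence $0\to\Z_Y\to\nu_*\Z\to\Z_{\PP^2}\to0$ and its analog for structure sheaves show that
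\[
H^3(Y,\Z)=0,\qquad H^2(Y,\OO_Y)=0,\qquad H^1(Y,\Z)=\Z\beta,
\]
and that $\beta$ is nonzero in $H^1(Y,\OO_Y)$. In particular $H^2(Y^\an,\OO^*)=0$.

For $a\gg0$, generating sections of $\mathcal A^a$ give an exact sequence of vector bundles
\[
0\to\omega_Y\to(\omega_Y\otimes\mathcal A^a)^{\oplus N}\to\mathcal J\to0
\]
with $H^1(\mathcal J)\cong H^2(\omega_Y)$ and $H^2(\mathcal J)\cong H^3(\omega_Y)\cong\CC$. By Serre duality there is $\alpha\in H^1(\mathcal J)$ with $\beta\cup\alpha\neq0$.

Let $X$ be the split square-zero extension with $\OO_X=\OO_Y\oplus\mathcal J$. It is Cohen--Macaulay, and $\beta\cup\alpha$ spans $H^2(X,\OO_X)$. The map $H^2(X,\CC)\to H^2(X,\OO_X)$ factors through $H^2(Y,\OO_Y)=0$. Consequently the exponential is injective on $H^2(X,\OO_X)$. Embed $X$ by
\[
\OO_X(1)=(\mathcal A_X\otimes\exp\alpha)^{\otimes b},\qquad b\gg0,
\]
where $\mathcal A_X$ is the pullback of $\mathcal A$. Let $R$ be the homogeneous coordinate ring. Serre vanishing and duality give $H^3_\m(R)=H^2(X,\OO_X)$.

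Since $H^3(X_t,\Z)=0$, the class $\beta\cup[\OO_{X_t}(1)]\in H^2(X_t^\an,\OO^*)$ equals $\exp\theta_t$ for some $\theta_t\in H^2(X_t,\OO_{X_t})$. Its restriction to $X$ is $\exp(b\,\beta\cup\alpha)$, because $\beta\cup[\mathcal A]=0$. Hence $\theta_t$ lifts $b\,\beta\cup\alpha$ for every $t$, and $R$ is $3$-cohomologically full.
\end{Example}

\subsection{Weakening the Du Bois hypothesis}
We next give a condition under which degrees alone determine $L^i(R)$. The proof is independent of Theorem \ref{A} and uses the cyclic cover method of \cite{KS,MSS}.

\begin{Theorem}\label{depth}
Let $R$ be a standard graded algebra over a field of characteristic zero, and let $i\geq1$. Assume that $X=\Proj R$ is Du Bois at every point $P$ with $\depth\OO_{X,P}\leq i-1$. Then
\[
L^i(R)=R\cdot H^i_\m(R)_{\leq0}.
\]
If moreover $H^i_\m(R)$ is finitely generated, then $R$ is $i$-cohomologically full if and only if $H^i_\m(R)$ is generated in degree zero.
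\end{Theorem}

The hypothesis holds, for example, if $X$ satisfies $(S_i)$ and is Du Bois in codimension at most $i-1$.

\begin{proof}
The hypothesis and conclusions are unaffected by field extension, so we may work over $\CC$. The hypothesis at points of depth zero shows that $X$ is reduced. Let $\mathcal C$ be the cone of $\OO_X\to\DB_X$. This map is onto on local cohomology at every point $P$ \cite[Corollary 3.4]{KS}, so $\HH^l_P(\mathcal C_P)$ embeds in $H^{l+1}_P(\OO_{X,P})$.

Suppose that $\mathcal C\neq0$. Let $l$ be least with $\mathcal H^l(\mathcal C)\neq0$, and let $P$ be a generic point of the support of this sheaf. Then $\HH^l_P(\mathcal C_P)\neq0$, so $P$ is a non-Du Bois point of depth at most $l+1$. Hence $l\geq i-1$. In all cases, therefore, the map
\begin{equation}\label{inj}
H^{i-1}(X,\OO_X(e))\longrightarrow\HH^{i-1}(X,\DB_X(e))
\end{equation}
is injective for every $e$.

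Fix $e\leq0$. Let $Y_t\to X_t$ be the cyclic cover obtained by taking an $N$-th root of a general form of degree $N\gg-e$. By \cite[Lemma 3.1]{KS}, the direct image of $\DB_{Y_1}$ is $\bigoplus_{a=0}^{N-1}\DB_X(-a)$, compatibly with the decomposition of the structure sheaf. Hodge theory gives a surjection $H^{i-1}(Y_1,\CC)\to\HH^{i-1}(Y_1,\DB_{Y_1})$, which factors through $H^{i-1}(Y_t,\OO_{Y_t})$.

Taking summands, we see that $H^{i-1}(X_t,\OO_{X_t}(e))$ surjects onto the target of \eqref{inj}. By injectivity it surjects onto the source. Thus $H^i_\m(R)_{\leq0}\subseteq L^i(R)$, and Lemma \ref{Euler}(2) gives both assertions.
\end{proof}

No condition in fixed codimension can replace the one in Theorem \ref{depth}, even if we ask for regularity.

\begin{Example}\label{codim}
Fix $i\geq2$ and $c\geq1$. Writing $\#$ for the Segre product, set
\[
B=\CC[z_1,\dots,z_i]/(z_1^{i+1}+\dots+z_i^{i+1}),\qquad A=B\,\#\,\CC[y_0,\dots,y_c],\qquad R=A[w]\,\#\,\CC[u,v].
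\]
Then $\Proj R$ is the product of $\PP^1$ with the projective cone over the smooth scheme $\Proj A$, which has dimension $i+c-2$. So $R$ is reduced, equidimensional, and regular in codimension at most $i+c-2$. For $i\geq3$ it is a normal domain.

For any standard graded algebra $T$, the K\"unneth formula gives
\[
H^l_\m(T\,\#\,\CC[y_0,\dots,y_c])_e=
\begin{cases}H^l_\m(T)_e\otimes\CC[y]_e&e\geq0,\\ H^{l-c}_\m(T)_e\otimes H^c(\PP^c,\OO(e))&e<0.\end{cases}
\]
The ring $B$ is Cohen--Macaulay of dimension $i-1$ with $a$-invariant $1$. Hence $A$ has depth $i-1$, and the top degree of $H^{i-1}_\m(A)$ is $1$. It follows that $A[w]$ has depth $i$, with $H^i_\m(A[w])=H^{i-1}_\m(A)\otimes w^{-1}\CC[w^{-1}]$. A second use of the formula gives
\[
H^i_\m(R)=H^{i-1}_\m(A)_1\cdot w^{-1}.
\]
This module is nonzero, finite dimensional, and concentrated in degree zero. However, it has weight $-1$ for the grading by the exponent of $w$. Lemma \ref{Euler}(1) and Nakayama's lemma give $L^i(R)=0$. So $R$ is not $i$-cohomologically full, and \cite[Question 5.4]{DDM} has a negative answer.
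\end{Example}

\section{Flat base change and Kodaira-type vanishing}

\subsection{Flat descent}
In characteristic $p$, flat descent follows from the Frobenius characterization of fullness \cite[Proposition 3.9]{DDM}. In characteristic zero we again replace Frobenius by relative de Rham cohomology, this time in dual form and for a finite map.

\begin{Theorem}\label{descent}
Let $(A,\m)\to(B,\n)$ be a flat local map of Noetherian local $\mathbb Q$-algebras, where $B$ is a quotient of a regular local ring. If $B$ is cohomologically full, then so is $A$.
\end{Theorem}

Let $S$ be a Noetherian $\mathbb Q$-algebra and $T=S[y_1,\dots,y_m]$. Let $J\subseteq T$ be an ideal with $T/J$ finite over $S$, and put $\mathscr W=T\langle\partial_{y_1},\dots,\partial_{y_m}\rangle$. For a right $\mathscr W$-module $M$, write $M_\partial=M/\sum_lM\partial_{y_l}$.

\begin{Lemma}\label{exact}
The functor $M\mapsto M_\partial$ is exact on right $\mathscr W$-modules that are $J$-power torsion.
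\end{Lemma}

\begin{proof}
It suffices to show that $\partial_{y_l}$ is injective on $M/\sum_{a<l}M\partial_{y_a}$, since then the higher Koszul homology of these operators vanishes. This quotient is a module over $S[y_l]\langle\partial_{y_l}\rangle$. Each of its elements $v$ is killed by a monic polynomial $g\in S[y_l]$, because $T/J$ is finite. If $v\partial_{y_l}=0$, then $vg'=v(\partial_{y_l}g-g\partial_{y_l})=0$. Repeating, we get $(\deg g)!\,v=0$.
\end{proof}

For an $S$-module $N$, let $\Delta_J(N)=\varinjlim_t\Hom_S(T/J^t,N)$. This is a $J$-power torsion right $\mathscr W$-module under precomposition. Let $\mathcal E$ be an injective resolution of $S$. By Lemma \ref{exact},
\[
\mathcal H^j_J:=H^j(\Delta_J(\mathcal E)_\partial)=\big(\varinjlim_t\Ext^j_S(T/J^t,S)\big)_\partial .
\]
Let $c_J\colon\Ext^j_S(T/J,S)\to\mathcal H^j_J$ be the natural map. These constructions are contravariant for maps of pairs $(T,J)$ over $S$ that include or permute variables. For the pair $(S,I)$ we recover $\Ext^j_S(S/I,S)\to H^j_I(S)$.

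\begin{Lemma}\label{invariants}
Suppose that a finite group $\Sigma$ permutes the variables of $T$ and preserves $J$, and that $(T/J)^\Sigma=S/I$. Then $(\mathcal H^j_J)^\Sigma\to H^j_I(S)$ is an isomorphism.
\end{Lemma}

\begin{proof}
Taking invariants is exact. So it suffices to show that evaluation at $1$ gives an isomorphism $(\Delta_J(N)_\partial)^\Sigma\to\Gamma_I(N)$ for each indecomposable injective $N=E(S/P)$. Both sides vanish if $I\not\subseteq P$.

Both sides commute with flat base change. Localizing at $P$ and making a faithfully flat extension, we may assume that $(S,\m)$ is local with algebraically closed residue field, that $I\subseteq\m$, and that $N$ is $\m$-power torsion. The maximal ideals containing $J$ are then $(\m,y-p)$ for finitely many points $p\in S^m$, distinct modulo $\m$.

A map from a finite $S$-module to $N$ is killed by a power of $\m$. The Chinese remainder theorem and Taylor's formula therefore give
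\[
\Delta_J(N)=\bigoplus_p\Delta_{(y-p)}(N),\qquad\Delta_{(y-p)}(N)=\bigoplus_{\alpha}N\cdot(\mathrm{ev}_p\circ\partial_y^\alpha).
\]
Thus $\Delta_J(N)_\partial=\bigoplus_pN$, the group permutes the summands, and evaluation at $1$ is the sum map. The action on maximal ideals is transitive because $(T/J)^\Sigma$ is local. Hence the sum map is bijective on invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
\emph{Step 1: reduction to a finite free map.} For quotients of regular local $\mathbb Q$-algebras, fullness passes to completions and localizations \cite[Remark 2.4 and Lemma 3.4]{DDM}. Also, fullness of $\widehat A$ implies that of $A$, since the completion of a thickening is a thickening. So we may assume that both rings are complete, with $A=S/I$ and $S=k[[x_1,\dots,x_n]]$.

Suppose that $c_I\colon\Ext^j_S(A,S)\to H^j_I(S)$ has nonzero kernel. Let $P$ be an associated prime of the kernel. Localize and complete $S$ and $A$ at $P$, and $B$ at a minimal prime of $PB$. Now $B/\m B$ is Artinian, and there is
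\[
0\neq\eta\in\Ext^j_S(A,S)\qquad\text{with}\qquad\m\eta=0,\quad c_I(\eta)=0.
\]
Write again $S=k[[x]]$. Choose a coefficient field $\ell$ of $B$ containing the image of $k$, and put $A_\ell=A\otimes_S\ell[[x]]$. Then $B$ is finite over $A_\ell$. It is free because $\Tor_1^{A_\ell}(\ell,B)=\Tor_1^A(k,B)=0$. The element $\eta$ keeps its properties under this base change. We may therefore assume that $B$ is free of rank $r$ over $A$, with the same residue field. Write $B=T/J$ with the $y_l$ mapping into $\n$.

\emph{Step 2: the class $\mu=\tr^*\eta\in\Ext^j_S(B,S)$ satisfies $c_J(\mu)\neq0$.} Here $\tr\colon B\to A$ is the trace. The class $\mu$ restricts to $r\eta$ on $A$, so it is nonzero. For $b\in\n$, the functional $\tr(b\,\cdot)$ takes values in $\m$, because $\n$ is nilpotent modulo $\m B$. As $B$ is free, this functional lies in $\m\Hom_A(B,A)$. Hence $\n\mu=0$.

Since $B$ is full, local duality over $S$ shows that $\Ext^j_S(B,S)$ embeds in $M=\varinjlim_t\Ext^j_S(T/J^t,S)$. The submodule $\mu\mathscr W\subseteq M$ is a nonzero quotient of the simple module $\mathscr W/(x,y)\mathscr W=k[\partial_y]$, so it is isomorphic to that module. Thus $\mu$ is nonzero in $(\mu\mathscr W)_\partial$, which embeds in $M_\partial=\mathcal H^j_J$ by Lemma \ref{exact}.

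\emph{Step 3: on the other hand, $c_J(\mu)=0$.} We use a Galois closure in the spirit of \cite{BS}. Let $\Sigma$ be the symmetric group on $r$ letters. The action of symmetric tensors on $\bigwedge_A^rB$ gives an $A$-algebra map $(B^{\otimes_Ar})^\Sigma\to A$. Set
\[
A'=B^{\otimes_Ar}\otimes_{(B^{\otimes_Ar})^\Sigma}A=T'/J',\qquad T'=T^{\otimes_Sr}.
\]
Invariants commute with base change in characteristic zero, so $(A')^\Sigma=A$. Let $\rho\colon A'\to A$ be the averaging map, and let $\sigma_1,\dots,\sigma_r\colon B\to A'$ come from the tensor factors. The tensor $\sum_a1\otimes\dots\otimes b\otimes\dots\otimes1$, with $b$ in position $a$, acts on $\bigwedge^rB$ by $\tr(b)$. Hence
\[
r\rho\sigma_1=\sigma_1+\dots+\sigma_r=\tr .
\]
The class $c_{J'}(\rho^*\eta)$ is $\Sigma$-invariant and maps to $c_I(\eta)=0$. It is therefore zero by Lemma \ref{invariants}. Pulling back along the first inclusion $(T,J)\to(T',J')$ gives $c_J(\mu)=r\sigma_1^*c_{J'}(\rho^*\eta)=0$. This contradicts Step 2.
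\end{proof}

\begin{Remark}
With \cite[Proposition 3.9]{DDM}, flat descent is now known for all quotients of regular local rings containing a field. Our argument divides by $r!$, and we do not settle the case of mixed characteristic.
\end{Remark}

\subsection{Failure of Kodaira-type vanishing}
If a standard graded ring $R=S/I$ is cohomologically full, then $H^0_\m(\Ext^j_S(R,S(-n)))_{>0}=0$ for all $j$ \cite[Theorem 4.7]{DDM}. The discussion of \cite[Question 4.5]{DDM} leaves open the same vanishing for higher local cohomology. It fails already for $H^1_\m$, in arbitrarily large degree.

\begin{Example}\label{Kodaira}
Let $k$ be any field and $N\geq1$. Let $A=k[y,z]/(z^2)$ with $\deg y=1$ and $\deg z=-N$. Let $B=k[y,x]\subseteq A$, where $x=y^{N+1}z$. Take variables $u_1,u_2$ of degree $N+1$ and $v_1,v_2$ of degree $1$. Define $R'$ by the exact sequence
\[
0\to R'\to A[u_1,u_2]\times B[v_1,v_2]\to A\to0,
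\]
in which the last map is the difference of constant terms.

The algebra $R'$ is generated by the eight elements $y,x,u_l,zu_l,v_l$, all of positive degree. Write $R'=S'/I'$ accordingly. The middle and right terms of the sequence are finite Cohen--Macaulay $S'$-modules of dimensions $3$ and $1$. So $\Ext^j_{S'}(R',S')$ vanishes for $j\neq5,6$, and $y$ is a nonzerodivisor on $\Ext^6_{S'}(R',S')\cong\Ext^7_{S'}(A,S')$.

The map $\Ext^j_{S'}(R',S')\to H^j_{I'}(S')$ is injective for $j=5$, the height of $I'$. For $j=6$ we may test injectivity after inverting $y$. We have
\[
R'_y=B_y[u_1,u_2,v_1,v_2]/(u_1,u_2)(v_1,v_2),
\]
which is flat over a Stanley--Reisner ring with Cohen--Macaulay fibers. Its local rings are full by \cite[Remark 2.4, Lemma 3.4 and Proposition 3.8]{DDM}. So the map is injective for $j=6$ too.

Now make the finite free base change $S'\to S$ given by $u_l\mapsto t_l^{N+1}$. Then $S$ is a standard graded polynomial ring in eight variables, and $R=R'\otimes_{S'}S$ is cohomologically full of dimension $3$. The module $\Ext^6_S(R,S(-8))$ is the canonical module of the one-dimensional Cohen--Macaulay module $A\otimes_{S'}S$. Its first local cohomology is thus the graded dual of $A\otimes_{S'}S$. Since $z$ has degree $-N$, we conclude that
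\[
H^1_\m\big(\Ext^6_S(R,S(-8))\big)_N\neq0 .
\]
\end{Example}

\end{document}
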